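\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,color,fullpage,hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{example*}{Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\KK{\mathbb{K}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\bd{\mathbf{d}}
\def\Gm{\Gamma^{\mathbf{m}}}
\def\Gn{\Gamma^{\mathbf{n}}}
\def\Grow{\Gamma^{\mathsf{row}}}
\def\Gcol{\Gamma^{\mathsf{col}}}
\def\uH{\underline H}
\def\uM{\underline M}
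\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title{Insertion algorithms and cells for classical Gelfand $W$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Zhang attached two Gelfand $W$-graphs to each classical Weyl group and,
for symmetric groups, described their molecules by Beissinger insertion.
We classify the cells of these graphs in all classical types.
In types B and D, a signed form of Beissinger insertion assigns a bipartition to each vertex,
and the cell of the vertex can be read from Lusztig's symbol of this bipartition.
We also determine the cell representations and count the cells.
In type A, we show that each molecule is a cell isomorphic to a Kazhdan--Lusztig left cell.
\end{abstract}

\section{Introduction}

\defn{Beissinger insertion} \cite{Beissinger} builds the Robinson--Schensted tableau of an
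involution one cycle at a time. For each $2$-cycle, it inserts the smaller letter and then places
the larger letter in a box determined by the end of the bumping path.
This article concerns a version of this procedure for signed involutions and its relation to $W$-graphs.

A \defn{$W$-graph} is a weighted directed graph that records the action of an
Iwahori--Hecke algebra on a basis of a module \cite{KL}.
Its strongly connected components are its \defn{cells}, and each cell carries a representation.
The components for the edges that go in both directions are its \defn{molecules}.
Marberg and Zhang \cite{MZ} constructed two $W$-graphs $\Gm$ and $\Gn$ for every classical Weyl group $W$.
Outside type $\mathrm{D}_{n}$ with $n$ even, these afford each irreducible representation exactly once.
The classification of their cells is posed as an open problem in \cite[\S1.3]{MZ}.

For $W=S_n$ the two graphs are written $\Grow$ and $\Gcol$.
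The main theorem of \cite{MZ2} says that their molecules are the sets on which the shape
of a row or column Beissinger tableau is constant.
It was conjectured there that these molecules are cells. Dai and Zhang \cite{DZ} treat one molecule,
and Zhang \cite{Z1} proves the whole conjecture using based modules for quantum groups.
In type B and in odd rank of type D, Zhang \cite{Z2} describes the molecules as the components of certain auxiliary graphs.
The cells in these types were known, as far as we are aware, only through computations in small rank \cite{MZ}.
Those computations show that a cell can be reducible and can contain several molecules.

Our main result solves the problem in types B and D.
In Section~\ref{ins-sect} we attach to each vertex $z$ of $\Gm$ a standard tableau $\hat P(z)$ whose shape is a bipartition of $n$.
A bipartition has a two-row \defn{symbol}, and the multiset of entries of the symbol is its \defn{family}.
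Let $p_1<p_2<\cdots$ be the entries that occur just once.
The \defn{pattern} of the bipartition consists of its family
together with the set of indices $i$ such that $p_{2i-1}$ and $p_{2i}$ are in the same row.

\begin{theorem*}
Let $W$ have type $\mathrm{B}_n$ or $\mathrm{D}_n$ with $n\geq 2$.
Two vertices $y$ and $z$ of $\Gm$ lie in the same cell if and only if the shapes of
$\hat P(y)$ and $\hat P(z)$ have the same pattern. Every pattern occurs, and the constituents of
a cell representation are indexed by the bipartitions with the corresponding pattern.
\end{theorem*}

The precise statement is Theorem~\ref{main-thm}. It also classifies the cells in $\Gn$,
since this graph is dual to $\Gm$ by an explicit bijection \cite[Thms.~1.12 and 1.13]{MZ}.
Corollary~\ref{count-cor} gives generating functions for the number of cells.
They yield $4,8,15,26,44,72$ for $\mathrm{B}_2,\dots,\mathrm{B}_7$ and
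$3,5,10,16,29,45,75$ for $\mathrm{D}_2,\dots,\mathrm{D}_8$, which are the values found by computer in \cite{MZ}.
We do not determine the partial order on the set of cells.

For symmetric groups we can identify the edge weights inside each cell:

\begin{theorem*}
Every molecule in $\Grow$ or $\Gcol$ is a cell, and is isomorphic as an $S_n$-graph to a Kazhdan--Lusztig left cell.
\end{theorem*}

The first assertion here is Zhang's theorem, and the second is close to his description of the cells
by weight spaces of based modules. Our proof is short and takes place in the Hecke algebra.
Nguyen \cite{Nguyen} proved the second assertion for the cells of admissible $S_n$-graphs,
but $\Grow$ can have negative weights.

The proof in types B and D has two halves. To connect vertices, we expand the standard basis
in a seminormal basis and let the Hecke parameter tend to infinity.
The appearance of insertion algorithms in such limits goes back to Date, Jimbo, and Miwa \cite{DJM}.
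In our case a basis vector converges to a combination of several seminormal vectors, and we determine exactly which ones.
To separate vertices, we realize the graphs inside the odd part of a Lusztig--Vogan module \cite{LV},
where there is no cancellation.

Section~\ref{ins-sect} contains the combinatorics of patterns and defines the insertion algorithm.
Section~\ref{cell-sect} recalls the Gelfand $W$-graphs and proves both theorems.
The calculation of the seminormal limits is deferred to Appendix~\ref{app-sect}.

\section{Insertion algorithms}\label{ins-sect}

We write $[n]=\{1,\dots,n\}$, and set $\epsilon=1$ when working in type B and $\epsilon=0$ in type D.

\subsection{Families and patterns}

Let $\lambda=(\lambda^1,\lambda^2)$ be a bipartition. A box in row $i$ and column $j$ has \defn{content} $j-i$.
Its \defn{degree} is $d=2(j-i)+\epsilon$ if it is in the first component and $d=2(j-i)-\epsilon$ if it is in the second.
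A \defn{tableau} of shape $\lambda$ is a filling by distinct positive integers that increase along the rows
and columns of each component. If $T$ is \defn{standard}, meaning that its entries form a set $[n]$,
then $\bd(T)=(d_1,\dots,d_n)$ lists the degrees of the boxes containing $1,\dots,n$.
We write $\sh T$ for the shape of $T$ and $T|_{[k]}$ for the subtableau with entries in $[k]$.

Call $\lambda$ \defn{even} if all of its rows have even length.
Let $\lambda^+$ be the even bipartition obtained by adding a box to each odd row of $\lambda$.

We draw the symbol of $\lambda$ as an abacus with two runners and positions in $1+\epsilon+2\ZZ$.
For each $i\geq 1$, place a bead at $2(\lambda^1_i-i)+1+\epsilon$ on the first runner and
at $2(\lambda^2_i-i)+1-\epsilon$ on the second.
The length of a row is the number of vacancies below its bead on the same runner.
Adding a box of degree $d$ moves a bead from $d-1$ to $d+1$.
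Hence the multiset of bead positions and the multiset of degrees determine each other.
Either one is the \defn{family} of $\lambda$.

A position with exactly one bead is a \defn{single}. Its \defn{sign} is $+$ if the bead is on the first runner and $-$ otherwise.
The signs of the singles $p_1<p_2<\dots<p_s$ form the \defn{sign word} of $\lambda$, and their sum is $\epsilon$.
Every word of length $s$ with sum $\epsilon$ arises from a unique member of the family.

\begin{definition}
A pair $(p_{2i-1},p_{2i})$ is \defn{joined} if its two signs agree, and \defn{split} otherwise.
The \defn{pattern} of $\lambda$ is its family together with its set of joined pairs.
\end{definition}

\begin{example*}
When $\epsilon=1$, the bipartitions $(2,1)$, $(21,\emptyset)$, and $(\emptyset,3)$ make up a family with singles $-2,0,4$.
Their sign words are $+-+$ and $-++$ and $++-$. The first two have the same pattern, and the third has a different one.
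\end{example*}

\begin{lemma}\label{round-lem}
Two members $\lambda$ and $\mu$ of a family have the same pattern if and only if $\lambda^+$ and $\mu^+$ are in the same family.
\end{lemma}

\begin{proof}
Call a bead odd if there is an odd number of vacancies below it on its runner.
Then $\lambda^+$ and $\mu^+$ are in the same family exactly when $\lambda$ and $\mu$ have equally many odd beads at each position.
The numbers of vacancies below a position $p$ on the two runners have the same parity if and only if an even number of singles lie below $p$.
So the number of odd beads at each position is unchanged if we exchange the runners on an interval $[p_{2i-1},p_{2i}]$,
or on $[p_s,\infty)$ when $s$ is odd. Here we allow the sum of the signs to change.
Two abaci with the same pattern differ by such exchanges, which proves one direction.

Conversely, suppose the numbers of odd beads agree. After some exchanges we may assume that the signs agree at each $p_{2i-1}$.
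If they first disagree at $p_{2i}$, then the bead at this position is odd in one abacus and even in the other, which is a contradiction.
\end{proof}

In particular, the pattern determines the number of odd rows.
Say that two bipartitions are \defn{linked} if they are the shapes of standard tableaux $S$ and $T$ with $\bd(S)=\bd(T)$.

\begin{lemma}\label{link-lem}
The set of bipartitions with a given pattern is connected under the relation of being linked.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\mu$ be in one family. A \emph{cancellation} deletes the same two adjacent places from both sign words,
provided that these places hold opposite signs in each word.
We claim that $\lambda$ and $\mu$ are linked if their words can be reduced to length at most one by cancellations.

By induction it is enough to remove boxes of equal degree from $\lambda$ and $\mu$ while keeping this hypothesis.
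If some position $p+2$ holds more beads than $p$, then move a bead from $p+2$ to $p$ in each abacus, using the first runner if there is a choice.
This either preserves both words or inserts $+-$ at the same place in both.
If there is no such $p$, then the singles are consecutive. When $s\leq 1$ this forces $\lambda$ and $\mu$ to be empty.
When $s\geq 2$ the first cancellation involves singles $p$ and $p+2$, and we carry it out by moving the bead at $p+2$ to $p$.
This proves the claim.

Two equal words with sum $\epsilon$ can always be reduced. The claim therefore shows that each of these moves gives a linked bipartition:
negating the signs of a split pair, and negating two joined pairs of opposite signs that have only split pairs between them.
Since the sum of all signs is $\epsilon$, the pattern determines the number of positive joined pairs, and also the last sign when $s$ is odd.
Thus the two moves connect all bipartitions with that pattern.
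\end{proof}

\subsection{Signed Beissinger insertion}

Order boxes by content, and break ties by putting the second component first.
List the addable and removable boxes of $\lambda$ in this order.
Within each component they alternate, beginning and ending with an addable box.
Before a removable box $\rho$, the addable boxes in the list therefore outnumber the removable ones by $2$ or by $1$.
In the first case let $\beta_\lambda(\rho)$ be the box just before $\rho$, and in the second case let it be the box just after $\rho$.
This box is addable. Let $\beta_\lambda(-\infty)$ and $\beta_\lambda(+\infty)$ be the first and last boxes in the list.

\begin{definition}
Suppose $T$ is a tableau and $a$ is a nonzero integer such that $|a|$ is not in $T$. Form $T\leftarrow a$ as follows.
Start with $T|_{[|a|]}$, say of shape $\lambda$. Put $|a|$ in $\beta_\lambda(-\infty)$ if $a>0$ and in $\beta_\lambda(+\infty)$ if $a<0$.
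Then add the remaining entries $j$ of $T$ in increasing order.
If the box $\rho$ that holds $j$ in $T$ is still empty, put $j$ there.
Otherwise the current shape is $\mu=\sh T|_{[j]}$, and $j$ goes in $\beta_\mu(\rho)$.
\end{definition}

This rule is a form of domino insertion \cite{BV,Garfinkle}, written for $2$-quotients in the style of growth diagrams \cite{Lam}.
We will not need that interpretation.
If $T$ has even shape and $b$ is larger than $|a|$ and all entries of $T$, then we form $T\leftarrow(a,b)$
by placing $b$ directly to the right of the new box of $T\leftarrow a$. The result again has even shape.

For even $N$, let $\cF_N$ be the set of signed permutations $z=z^{-1}$ of $\pm[N]$ with $|z(i)|\neq i$ for all $i\in[N]$.
An \defn{arc} of $z$ is a pair $(a,b)$ with $a=z(b)$ and $|a|<b$. It is \defn{negative} if $a<0$.

\begin{definition}
If $z\in\cF_N$ has arcs $(a_1,b_1),\dots,(a_k,b_k)$ with $b_1<\dots<b_k$, then set
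\[P(z):=\emptyset\leftarrow(a_1,b_1)\leftarrow\cdots\leftarrow(a_k,b_k).\]
\end{definition}

\begin{example*}
Suppose $z$ has arcs $(-2,3)$ and $(-1,4)$. The first arc gives $(23,\emptyset)$.
Inserting $-1$ bumps $2$ into the second component and gives $(13,2)$. Thus $P(z)=(13,24)$, with one row in each component.
\end{example*}

\section{Cells in Gelfand $W$-graphs}\label{cell-sect}

\subsection{Iwahori--Hecke algebras and $W$-graphs}\label{w-sect}

We use the conventions of \cite{MZ}. The algebra $\cH(W)$ has generators $H_s$ with $(H_s-x)(H_s+x^{-1})=0$,
and Kazhdan--Lusztig basis $\{\uH_w\}$ with $\uH_s=H_s+x^{-1}$.
A Laurent polynomial is \defn{bar invariant} if it is fixed by $x\mapsto x^{-1}$.
A $W$-graph has a set $\tau(v)$ of simple reflections at each vertex and weights $\omega(v,w)$, here always integers, such that
\[
\uH_sY_v=\begin{cases}(x+x^{-1})Y_v&\text{if }s\notin\tau(v)\\ \sum_{s\notin\tau(w)}\omega(v,w)Y_w&\text{if }s\in\tau(v)\end{cases}
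\]
defines an $\cH(W)$-module. Our graphs are \defn{reduced}: we set $\omega(v,w)=0$ if $\tau(v)\subseteq\tau(w)$.
So there is an edge $v\to w$ exactly when $w\neq v$ and $Y_w$ occurs in some $\uH_sY_v$.
Every element of $\cH(W)$ acts by a block triangular matrix, whose diagonal blocks give its action on the cell modules.

We usually extend scalars to the real closed field $\KK$ of real Puiseux series in $x^{-1}$, in which $x$ is positive and infinitely large.
A series is \defn{bounded} if its degree in $x$ is at most zero, and then $\lim$ denotes its constant term.
Limits of vectors and matrices are taken entrywise. Over $\KK$, the image of $\uH_s$ is its $(x+x^{-1})$-eigenspace, and
is spanned by the $Y_v$ with $s\notin\tau(v)$.

An \defn{invariant form} on a module is a symmetric bilinear form for which each $H_s$ is self-adjoint.
A basis is \defn{almost orthonormal} if its Gram matrix is $1+O(x^{-1})$.
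This property passes to cell modules. Indeed, a cell module is a quotient $U/U'$ of submodules spanned by basis elements,
and we may identify it with the orthogonal complement of $U'$ in $U$.

\subsection{Seminormal bases}

Let $B_n$ be the group of signed permutations, with generators $s_0=(-1,1)$ and $s_i=(i,i+1)(-i,-i-1)$.
Its subgroup $D_n$ has generators $s_{-1}=s_0s_1s_0$ and $s_1,\dots,s_{n-1}$.
Fix a real number $\theta>0$ and put $t=\theta x^\epsilon$.
Let $\cH_n$ be the Hecke algebra of $B_n$ over $\KK$ in which $H_i=H_{s_i}$ has parameter $x$ for $i>0$, while $(H_0-t)(H_0+t^{-1})=0$.

The case that matters is $\theta=1$. Then $\cH_n=\cH(B_n)$ if $\epsilon=1$.
If $\epsilon=0$, then $\cH(D_n)$ is the subalgebra of $\cH_n$ fixed by the automorphism $H_0\mapsto-H_0$,
with $H_{s_{-1}}=H_0H_1H_0$.

The following facts are standard \cite{AK,GP}.
The algebra $\cH_n$ is split semisimple, with irreducible modules $V^\lambda$ indexed by bipartitions of $n$.
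Restriction to $\cH_{n-1}$ removes a box, and induction to $\cH_{n+1}$ adds one, in all possible ways and without multiplicity.
Each $V^\lambda$ has a positive definite invariant form and an orthonormal \defn{seminormal basis} $\{v_T\}$ indexed by standard tableaux.
The elements $X_j=H_{j-1}\cdots H_1H_0H_1\cdots H_{j-1}$ act by $X_jv_T=u_jv_T$.
Here $u_j=\theta x^d$ if $j$ is in a box of degree $d$ in the first component, and $u_j=-\theta^{-1}x^d$ if this box is in the second.
We write $u_\alpha$ for the value attached to a box $\alpha$. The relation $X_{j+1}=H_jX_jH_j$ gives
\begin{equation}\label{diag-eq}
\langle H_jv_T,v_T\rangle=(x-x^{-1})\frac{u_{j+1}}{u_{j+1}-u_j}\qquad\text{for }j\geq1.
\end{equation}
When $t=1$, the automorphism $H_0\mapsto -H_0$ exchanges the two components of $\lambda$.

For $\bd\in\ZZ^n$ let $\Pi_\bd\in\cH_n$ be the idempotent that fixes $v_T$ if $\bd(T)=\bd$ and kills it otherwise.
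Summing over the rearrangements of $\bd$ gives the central idempotent $\Pi_f$ of a family $f$.

\begin{lemma}\label{diag-lem}
Let $\Pi$ be $\Pi_\bd$ or $\Pi_f$.
\begin{enumerate}
\item[(a)] Suppose $\theta=1$, and let $W$ be $B_n$ or $D_n$ according to $\epsilon$. Then $\Pi\in\cH(W)$.
On an $\cH(W)$-module with an almost orthonormal basis in which the generators act by matrices over $\ZZ[x^{\pm1}]$,
the matrix $\lim\Pi$ is diagonal with entries in $\{0,1\}$.
\item[(b)] Suppose the generators of $\cH_n$ act on a module by symmetric matrices over $\ZZ[x^{\pm1},\theta^{\pm1}]$.
Then $\lim\Pi$ is diagonal with entries in $\{0,1\}$, and is independent of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $X_j$ is a root of a product of polynomials $(X-\theta x^d)(X+\theta^{-1}x^d)$ with distinct $d$.
The resultant of two such factors is a unit in $R=\ZZ[\theta^{\pm1}]((x^{-1}))$.
By the Chinese remainder theorem, $\Pi$ is a polynomial in the commuting self-adjoint elements $X_j$ with coefficients in $R$.
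When $t=1$ it is fixed by $H_0\mapsto -H_0$, since this map negates each $X_j$.

In both parts, then, $\Pi$ acts as an orthogonal projection with entries in $R$.
These entries are bounded, and $\lim\Pi$ is a symmetric idempotent matrix with entries in $\ZZ[\theta^{\pm1}]$.
In (b) the entries lie in $[-1,1]$ for all $\theta>0$, so they are constant.
A symmetric idempotent integer matrix is diagonal with entries in $\{0,1\}$.
\end{proof}

For $z\in\cF_N$, call $s_i$ with $i\geq1$ a \defn{weak descent} if $|z(i)|=i+1$.
Otherwise $s_i$ is an \defn{ascent} if $z(i)<z(i+1)$ and a \defn{strict descent} if $z(i)>z(i+1)$.
Call $s_0$ an ascent if $z(1)>0$ and a strict descent if $z(1)<0$.
Let $\cE_N$ have the orthonormal basis $\{M_z:z\in\cF_N\}$, and put
\begin{equation}\label{action-eq}
H_sM_z=\begin{cases}M_{szs}&\text{if $s$ is an ascent}\\
M_{szs}+(x-x^{-1})M_z&\text{if $s$ is a strict descent}\\
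xM_z&\text{if $s$ is a weak descent,}\end{cases}
\end{equation}
with $t$ in place of $x$ when $s=s_0$. These matrices are symmetric, and they make $\cE_N$ an $\cH_N$-module.
Indeed, the relations without $H_0$ hold by \cite[Thm.~1.7]{MZ}.
For $i\geq2$, conjugation by $s_0$ or by $s_i$ does not change which case of \eqref{action-eq} applies to the other, so $H_0$ and $H_i$ commute.
An orbit of $\langle s_0,s_1\rangle$ spans the regular representation if $|z(1)|\neq2$, and otherwise $H_1$ acts on its span as a scalar.

For $a\in\pm[n]$ let $w_a$ be the shortest element of $B_n$ with $w_a(n)=a$.
Thus $w_a=s_a\cdots s_{n-1}$ and $w_{-a}=s_{a-1}\cdots s_1s_0s_1\cdots s_{n-1}$ for $a>0$.
If an $\cH_{n-1}$-module $Y$ has an orthonormal basis $\{M\}$ for an invariant form,
then we give $\Ind Y$ the orthonormal basis $\{H_{w_a}\otimes M\}$. This form is again invariant.

\begin{lemma}\label{fpf-lem}
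There is an isomorphism of $\cH_{N-1}$-modules $\Ind\cE_{N-2}\cong\Res\cE_N$ that sends
$H_{w_a}\otimes M_{z'}$ to $M_z$, where $z$ has the arc $(a,N)$ and its other arcs are those of $z'$ relabeled in order.
The module $\cE_N$ is the multiplicity-free sum of the $V^\lambda$ with $\lambda$ even.
\end{lemma}

\begin{proof}
Adding the arc $(N-1,N)$ embeds $\cE_{N-2}$ in $\cE_N$.
When we then conjugate by the letters of $w_a$ one at a time, each letter is an ascent. This proves the first claim.

By induction, $\Res\cE_N$ is the multiplicity-free sum of the $V^\mu$ such that $\mu$ has exactly one odd row.
Let $V^\nu$ occur in $\cE_N$. Then we can write $\nu=\lambda+\alpha+\alpha'$, where $\lambda$ is even and $\alpha$ is addable to $\lambda$.
Take a seminormal vector $v\in V^\lambda\subseteq\cE_{N-2}$.
Both $1\otimes v$ and $X_{N-1}\otimes v$ are combinations of $M_z$ with $|z(N)|=N-1$, so $H_{N-1}$ acts on them by $x$.
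Their projections to $V^\nu$ have the form $v_1+v_2$ and $u_\alpha v_1+u_{\alpha'}v_2$,
where $v_1\in V^{\lambda+\alpha}$ is nonzero by Frobenius reciprocity.
Since $u_\alpha\neq u_{\alpha'}$, we get $H_{N-1}v_1=xv_1$.
Now \eqref{diag-eq} gives $u_{\alpha'}=x^2u_\alpha$, so $\alpha'$ is just right of $\alpha$ and $\nu$ is even.
Each $\mu$ with one odd row lies in a unique even bipartition of $N$, so every even $\nu$ occurs exactly once.
\end{proof}

Hence $\cE_N$ has a second orthonormal basis $\{v_T\}$, indexed by the standard tableaux of even shape.
The next theorem compares the two bases. Its proof occupies Appendix~\ref{app-sect}.

\begin{theorem}\label{supp-thm}
Let $z\in\cF_N$ and let $T$ be a standard tableau of even shape with $N$ boxes.
Then $\lim\langle M_z,v_T\rangle\neq0$ if and only if $\bd(T)=\bd(P(z))$.
\end{theorem}

\begin{corollary}\label{des-cor}
If $\bd(P(z))=(d_1,\dots,d_N)$ and $s_i$ is an ascent of $z$ with $i\geq 1$, then $d_i\geq d_{i+1}$.
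\end{corollary}

\begin{proof}
By \eqref{action-eq}, $\lim x^{-1}H_i$ is the projection onto the span of those $M_y$ for which $s_i$ is not an ascent.
If $d_i<d_{i+1}$, then \eqref{diag-eq} shows that this projection fixes $\lim v_{P(z)}$, whose $M_z$-coefficient is nonzero.
\end{proof}

\subsection{Gelfand models}

From now until Section~\ref{A-sect}, let $\theta=1$ and $n\geq2$, and let $W_n$ be $B_n$ or $D_n$.
In type B let $\cF_N^W=\cF_N$. In type D let $\cF^W_N$ consist of the elements with an even number of negative arcs.
In that case $s_{-1}$ is a weak descent of $z$ if $|z(1)|=2$, and is otherwise an ascent or strict descent
according to whether $z(1)+z(2)$ is positive or negative.
For $0\leq m\leq n$ with $N=n+m$ even, define
\[\cG_{n,m}:=\{z\in\cF_N^W: -n\leq z(n+1)<\dots<z(N)\leq n\}\quad\text{and}\quad \hat P(z):=P(z)|_{[n]}\ \text{ for }z\in\cG_{n,m}.\]
The vertex set of $\Gm$ is the union of these sets over $m$.
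(In \cite{MZ} each element is padded with the arcs $(N+1,N+2),\dots,(2n-1,2n)$.)

A simple reflection $s\in W_n$ is a \defn{weak ascent} of $z\in\cG_{n,m}$ if $zsz=s_i$ for some $i>n$.
Let $\cM_{n,m}$ be the $\cH(W_n)$-module with basis $\{M_z:z\in\cG_{n,m}\}$ in which
$H_sM_z=-x^{-1}M_z$ for weak ascents, and \eqref{action-eq} holds in all other cases.
By \cite[Thms.~1.7, 1.8, and 1.10]{MZ}, this module has a compatible bar operator and a unique bar invariant basis with
\begin{equation}\label{can-eq}
\uM_z\in M_z+\sum_{\ell(y)<\ell(z)}x^{-1}\ZZ[x^{-1}]M_y.
\end{equation}
The graph $\Gm$ is the $W_n$-graph of $\bigoplus_m\cM_{n,m}$ in this basis, and $\tau(z)$ is the set of all ascents of $z$.

For an $\cH(W_n)$-module $Y$, let $Y^\uparrow$ be $Y$ in type B and the induced $\cH_n$-module in type D.
Then $\cM_{N,0}^\uparrow=\cE_N$. In type D this says that $\cE_N=\cM_{N,0}\oplus H_0\cM_{N,0}$.

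\begin{lemma}\label{unique-lem}
Assume $\cM_{n,m}^\uparrow$ is multiplicity-free. If a basis of $\cM_{n,m}$ has the form \eqref{can-eq}
and each $\uH_s$ acts on it by a matrix with bar invariant entries, then this basis is $\{\uM_z\}$.
\end{lemma}

\begin{proof}
The antilinear map fixing the given basis is a compatible bar operator.
Its composite with the usual one is a unipotent automorphism of a multiplicity-free module, so it is the identity.
\end{proof}

\begin{lemma}\label{quot-lem}
Let $N=n+m$. The module $\cM_{n,m}^\uparrow$ is the multiplicity-free sum of the $V^\lambda$ such that $\lambda$ has $m$ odd rows.
There is a surjection of $\cH(W_n)$-modules $\cM_{N,0}\to\cM_{n,m}$ that sends $\uM_z$ to $\uM_z$ for $z\in\cG_{n,m}$ and to zero otherwise.
Its kernel is $\sum_{n<i<N}\uH_{s_i}\cM_{N,0}$, and the copy of $V^\lambda$ in $\cM^\uparrow_{n,m}$ is the image of $V^{\lambda^+}\subseteq\cE_N$.
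\end{lemma}

\begin{proof}
We first check that $z\in\cF^W_N$ is in $\cG_{n,m}$ if every $s_i$ with $n<i<N$ is an ascent; the converse is clear.
The sequence $z(n+1),\dots,z(N)$ is increasing. Its terms above $n$, if any, would be fixed points.
Its terms below $-n$, if any, would come from an interval that $-z$ reverses, whose middle gives a fixed point of $|z|$ or a weak descent.
So there are no such terms.

The stated kernel is therefore spanned by the $\uM_z$ with $z\notin\cG_{n,m}$. In the quotient $Q$, each $H_i$ with $i>n$ acts by $-x^{-1}$ on
the images of all vectors. By \eqref{action-eq}, the image of any $M_y$ is then zero or $(-x^{-1})^kM_{y'}$, where $y'\in\cG_{n,m}$ and $\ell(y')=\ell(y)-2k$.
Thus the $M_z$ with $z\in\cG_{n,m}$ form a basis of $Q$, and the images of the corresponding $\uM_z$ have the form \eqref{can-eq}.

Let $z\in\cG_{n,m}$ and let $s\in W_n$ be simple. If $zsz=s_i$ with $i>n$, then $H_sM_z=M_{szs}=H_iM_z$, whose image is that of $-x^{-1}M_z$.
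Otherwise conjugation by $s$ preserves the ascents $s_i$, so $szs\in\cG_{n,m}$. Hence $Q\cong\cM_{n,m}$.

By the Pieri rule, the sign coinvariants of $V^\nu$ for $\langle H_{n+1},\dots,H_{N-1}\rangle$ are the sum of the $V^\lambda$
such that $\nu/\lambda$ is a vertical strip of size $m$ in the two components.
For even $\nu$, this means that $\lambda$ has $m$ odd rows and $\nu=\lambda^+$.
The rest follows from Lemmas~\ref{fpf-lem} and \ref{unique-lem}.
\end{proof}

\subsection{Separating cells}

We need one fact about Kazhdan--Lusztig cells: the irreducible constituents of a two-sided cell module of $W_n$
are indexed by bipartitions in a single family \cite{BV}, \cite[\S\S4.5--4.6 and Thm.~5.25]{L1}.

\begin{proposition}\label{sep-prop}
Let $2\leq n\leq N$. Suppose $y,z\in\cF_N^W$ are in the same cell of $\cM_{N,0}$, viewed as a $W_n$-graph.
Then $\sh P(y)|_{[n]}$ and $\sh P(z)|_{[n]}$ are in the same family.
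\end{proposition}

The weights in $\cM_{N,0}$ can be negative, so we first embed it in a module with positive structure constants.
Let $V=V_+\oplus V_-$ with $\dim V_\pm=N$.
In type B, take $G=\mathrm{PSp}(V)$, with $V_\pm$ nondegenerate and orthogonal to each other.
In type D, take $G=\mathrm{PSO}(V)$, with $V_\pm$ isotropic. All groups are over $\mathbb{C}$.
Let $\iota\in G$ act by opposite scalars on $V_+$ and $V_-$, and let $K$ be its centralizer.
The identity component $K^\circ$ preserves $V_\pm$, and the other component exchanges them because $N$ is even.
Let $\chi$ be the nontrivial character of $K/K^\circ$.

For a point $F$ of the flag variety $G/B$, let $\varphi(F)\in W_N$ be the relative position of $F$ and $\iota F$.
The $K^\circ$-orbits on $G/B$ are classified by symmetric or skew-symmetric \defn{clans} \cite{MO,Wyser}.
A clan records the involution $\varphi$, which never has $\varphi(i)=-i$, and a sign at each of its fixed points.
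The other component of $K$ negates these signs. The clans with no signs are indexed by $\cF_N^W$;
in type D, we choose the family of maximal isotropic subspaces that makes the parity condition agree with ours.
Write $\cO_z$ for the orbit indexed by $z\in\cF_N^W$.

Stabilizers in $K^\circ$ are connected. Indeed, their component groups come from the fixed points of $\varphi$ on
a maximal torus $(\mathbb{C}^\times)^N$ of $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, and these form a torus as $\varphi(i)\neq-i$.
So $\cO_z$ has two irreducible $K$-equivariant local systems, $1$ and $\chi$, and every other $K$-orbit has only one.

Let $\cL$ be the \defn{Lusztig--Vogan module} of $(G,K)$; see \cite[\S3 and Thms.~1.10--1.12]{LV}, and \cite{LR} for the equivariant derived category.
It has a standard basis $\{L_\gamma\}$ indexed by the pairs $\gamma$ of an orbit $\cO$ and a local system,
where $L_\gamma$ is $x^{-\dim\cO}$ times the class of $\gamma$. It has a second basis $\{C_\gamma\}$ given by intersection cohomology complexes $\mathrm{IC}_\gamma$.
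The element $\uH_w$ acts by convolution. In particular, $\uH_s$ acts by $\pi_s^*\pi_{s*}[1]$ for the projection $\pi_s:G/B\to G/P_s$.
We use these properties:
\begin{enumerate}
\item[(L1)] $C_\gamma-L_\gamma$ is an $x^{-1}\ZZ[x^{-1}]$-combination of standard basis elements on orbits of smaller dimension.
\item[(L2)] Each $\uH_w$ acts on $\{C_\gamma\}$ by a matrix with bar invariant entries in $\NN[x^{\pm1}]$.
\item[(L3)] The image of $\uH_s$ is spanned by those $C_\gamma$ on which it acts by $x+x^{-1}$.
\item[(L4)] The basis $\{C_\gamma\}$ is almost orthonormal for an invariant form.
\item[(L5)] Tensoring with $\chi$ is a module automorphism that permutes each of the two bases.
\end{enumerate}
Properties (L2) and (L3) are the usual consequences of the decomposition theorem.
For (L4), take $\langle C_\gamma,C_\delta\rangle=\sum_i\dim\mathrm{Ext}^i_K(\mathrm{IC}_\gamma,\mathrm{IC}_\delta)x^{-i}$.
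This is symmetric because all of the complexes are self-dual, and it is invariant because $\pi_s^*\pi_{s*}[1]$ is self-adjoint.

\begin{lemma}\label{odd-lem}
The map $M_z\mapsto L_{z,1}-L_{z,\chi}$ embeds $\cM_{N,0}$ in $\cL$ and sends $\uM_z$ to $C_{z,1}-C_{z,\chi}$.
\end{lemma}

\begin{proof}
If $szs\neq z$, then $s$ is a complex root for $\cO_z$. The formulas of \cite[\S3]{LV} then give the first two cases of \eqref{action-eq},
separately for $1$ and for $\chi$. Also $\dim\cO_{szs}-\dim\cO_z=\frac12(\ell(szs)-\ell(z))$, so $\dim\cO_z-\frac12\ell(z)$ is constant.

Suppose $szs=z$. On $\pi_s^{-1}\pi_s(\cO_z)$ the map $\varphi$ takes values in $\{z,sz\}$, and $sz\notin\cF_N$.
So the local systems $1$ and $\chi$ on this variety are isomorphic away from $\cO_z$, and the difference of their classes is a multiple of $L_{z,1}-L_{z,\chi}$.
Both are pulled back from $G/P_s$, so $H_s$ acts on this difference by $x$.

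The last claim follows from (L1), (L2), (L5), and Lemma~\ref{unique-lem}.
\end{proof}

The next argument adapts Lusztig's use of positivity in \cite{L3}.
For $n=N$, it recovers a known property of Harish-Chandra cells \cite{BV2}.

\begin{proof}[Proof of Proposition~\ref{sep-prop}]
View $\cL$ as a $W_n$-graph. By Lemma~\ref{diag-lem}(a), each $C_\gamma$ is fixed by $\lim\Pi_f$ for a unique family $f=f(\gamma)$.
We claim that $f(\gamma)$ is constant on each cell $X$ of $\cL$.

The cell module $Y$ inherits (L2), (L3), and (L4).
Let $\mathbf c$ be a two-sided cell of $W_n$ that is minimal among those containing some $w$ with $\uH_wY\neq0$.
Let $k$ be the largest degree of a matrix entry of $\uH_w$ on $Y$ for $w\in\mathbf c$.
Let $Z\neq\varnothing$ be the set of $\gamma\in X$ such that $x^kC_\gamma$ occurs in $\uH_wC_\delta$ for some $w\in\mathbf c$ and $\delta\in X$.

Take such $\gamma$, $w$, and $\delta$, and suppose $C_{\gamma'}$ with $\gamma'\neq\gamma$ occurs in $\uH_sC_\gamma$.
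Then $sw>w$, since otherwise $\uH_wC_\delta$ is in the image of $\uH_s$, contradicting (L3).
So $\uH_s\uH_w$ is an integer combination of elements $\uH_{w'}$, each of which has $w'\in\mathbf c$ or kills $Y$.
By (L2), the coefficient of $C_{\gamma'}$ in $\uH_s\uH_wC_\delta$ has degree at least $k$. Hence $\gamma'\in Z$.
As $X$ is strongly connected, $Z=X$.

Let $f$ be the family of $\mathbf c$. By minimality, $\Pi_f$ fixes each vector $x^{-k}\uH_wC_\delta$ with $w\in\mathbf c$.
The matrix $\lim\Pi_f$ is diagonal, so it fixes $C_\gamma$ for every $\gamma\in Z=X$. This proves the claim.

By (L5) we have $f(z,1)=f(z,\chi)$. By Lemma~\ref{odd-lem}, \eqref{can-eq}, and Theorem~\ref{supp-thm}, this is the family of $\sh P(z)|_{[n]}$.
An edge $z\to z'$ in $\cM_{N,0}$ lifts to an edge from either pair over $z$ to one of the pairs over $z'$.
Thus a closed walk through $y$ and $z$, when traversed twice, lifts to a closed walk in $\cL$. The claim now finishes the proof.
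\end{proof}

\subsection{Gelfand cells}

\begin{theorem}\label{main-thm}
Let $W_n$ be $B_n$ or $D_n$ with $n\geq2$. Two vertices $y$ and $z$ of $\Gm$ are in the same cell if and only if
$\sh\hat P(y)$ and $\sh\hat P(z)$ have the same pattern.
This gives a bijection from cells to patterns of bipartitions of $n$.
If $Y$ is a cell module, then $Y^\uparrow\cong\bigoplus_\lambda V^\lambda$, summed over the bipartitions $\lambda$ with the corresponding pattern.
\end{theorem}

In type D, this means that $Y$ has one constituent for each unordered pair $\{\lambda^1,\lambda^2\}$ with the given pattern.
When $\lambda^1=\lambda^2$, it is one of the two irreducible summands of the restriction of $V^\lambda$.

\begin{proof}
Fix $m$ and let $N=n+m$. For $z\in\cG_{n,m}$, let $Y_z$ be the module of the cell containing $z$,
and let $\Lambda(z)$ be the set of $\lambda$ such that $V^\lambda$ occurs in $Y_z^\uparrow$.
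By Lemma~\ref{quot-lem}, the sets $\Lambda(z)$ for the different cells partition the bipartitions of $n$ with $m$ odd rows.
We make two claims.

\emph{(1) If $T$ is a standard tableau of even shape with $\bd(T)=\bd(P(z))$, then $\sh T|_{[n]}\in\Lambda(z)$.}

Let $e\in\cH_n$ be the central idempotent of $\Lambda(z)$. In type D this set is closed under exchanging components, so $e\in\cH(W_n)$ in both types.
As $e$ acts on $Y_z$ as the identity, Lemma~\ref{quot-lem} shows that its diagonal entry at $\uM_z$ in $\cM_{N,0}$ is $1$.
Since $e$ is an orthogonal projection, \eqref{can-eq} gives $\lim\langle eM_z,M_z\rangle=1$.
So $\lim\langle M_z,v_T\rangle=0$ whenever $ev_T=0$, and the claim follows from Theorem~\ref{supp-thm}.

For the second claim, let $S$ be a standard tableau whose shape $\lambda$ has $n$ boxes and $m$ odd rows.
Form $S^+$ by placing $n+1,\dots,N$ in the boxes of $\lambda^+/\lambda$ in weakly decreasing order of degree.
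This tableau is standard, since degrees decrease down columns.

\emph{(2) There is some $z\in\cG_{n,m}$ with $\bd(P(z))=\bd(S^+)$.}

Let $f$ be the family of $\lambda^+$. The product of $\Pi_{\bd(S)}\in\cH(W_n)$ and $\Pi_f\in\cH(W_N)$ is an idempotent.
By Lemma~\ref{quot-lem}, it acts on the quotient $\cM_{n,m}$ and has positive trace there.
Hence its diagonal entry at $\uM_z$ has a nonzero limit for some $z\in\cG_{n,m}$.
By Theorem~\ref{supp-thm}, $\bd(P(z))$ begins with $\bd(S)$ and is a rearrangement of $\bd(S^+)$.
Its last $m$ terms are weakly decreasing by Corollary~\ref{des-cor}. This proves (2).

Suppose $\lambda$ and $\mu$ have the same pattern and are linked by tableaux $S$ and $T$.
Then $\bd(S^+)=\bd(T^+)$ by Lemma~\ref{round-lem}, so (1) and (2) give a vertex $z$ with $\lambda,\mu\in\Lambda(z)$.
By Lemma~\ref{link-lem}, all bipartitions with a given pattern belong to the same cell.

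Conversely, suppose $\lambda$ and $\mu$ belong to the same cell. Apply (2) to tableaux of these shapes to get vertices $y$ and $z$.
By (1), both vertices are in that cell. By Lemma~\ref{quot-lem}, they are then in the same cell of $\cM_{N,0}$, both as a $W_n$-graph and as a $W_N$-graph.
Two applications of Proposition~\ref{sep-prop} show that $\lambda$ and $\mu$ are in the same family, and so are $\lambda^+$ and $\mu^+$.
They have the same pattern by Lemma~\ref{round-lem}.

Thus each $\Lambda(z)$ is the set of all bipartitions with one pattern. It contains $\sh\hat P(z)$ by (1).
\end{proof}

\begin{corollary}\label{count-cor}
For $n\geq 2$, the number of cells in each of $\Gm$ and $\Gn$ is the coefficient of $q^n$ in
\[
\frac{\sum_{j\geq0}(-1)^{j(j+1)/2}q^{j(j+1)}}{\prod_{i\geq1}(1-q^i)^2}\ \text{ for $B_n$}
\quad\text{and}\quad
\frac12\left(\frac{\sum_{j\in\ZZ}(-1)^jq^{4j^2}}{\prod_{i\geq1}(1-q^i)^2}+\frac1{\prod_{i\geq1}(1-q^{2i})}\right)\ \text{ for $D_n$}.
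\]
\end{corollary}

\begin{proof}
By duality it suffices to treat $\Gm$. In type B, a family with $2k+1$ singles has $2^k$ patterns.
In type D the number of joined pairs must be even, so a family with $2k>0$ singles has $2^{k-1}$ patterns.
A family with no singles has one pattern, and these families are counted by $\prod_i(1-q^{2i})^{-1}$.
Expanding powers of $e^{\pi i/4}+e^{-\pi i/4}$ gives
\[2^k=\sum_{j\geq0}(-1)^{j(j+1)/2}\binom{2k+1}{k-j}=\sum_{j\in\ZZ}(-1)^j\binom{2k}{k-2j}.\]
These binomial coefficients count the sign words with sum $2j+1$ and $4j$, respectively.
An abacus with such a sign word is given by an arbitrary bipartition, after shifting the two runners in opposite directions.
The shift adds $j(j+1)$ or $4j^2$ to the size of the family. Summing over all families gives the formulas.
\end{proof}

\subsection{Symmetric groups}\label{A-sect}

The graphs $\Grow$ and $\Gcol$ come from modules with a standard basis on which each $H_s$ acts by a symmetric matrix,
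and with a canonical basis as in \eqref{can-eq} \cite[Thms.~3.5 and 3.6]{MZ2}.
Their canonical bases are therefore almost orthonormal. The argument below follows Lusztig's treatment of based modules \cite[Ch.~27]{L2}.

\begin{theorem}
Suppose the basis of an $S_n$-graph with integer weights is almost orthonormal for an invariant form.
Then each cell is a molecule, and is isomorphic to a Kazhdan--Lusztig left cell after negating some basis elements.
For $\Grow$ and $\Gcol$, no negation is needed.
\end{theorem}

\begin{proof}
Let $Y$ be a cell module. Index the irreducible modules $S^\lambda$ so that each $H_s$ acts by $x$ on $S^{(n)}$.
Choose a constituent $S^\lambda$ of $Y$ with $\lambda$ maximal in dominance order, and let $w_\lambda$ be the longest element of the Young subgroup $S_\lambda$.
The common $x$-eigenspace of the $H_s$ with $s\in S_\lambda$ is nonzero and is spanned by basis elements. Let $Y_v$ be one of them.

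The left ideal generated by $\uH_{w_\lambda}$ is induced from the trivial module of $S_\lambda$.
So it has a homomorphism $\phi$ to $Y$ with $\phi(\uH_{w_\lambda})=Y_v$, which is defined over $\ZZ[x^{\pm1}]$ and commutes with the bar operators.
By Young's rule, this ideal contains $S^\lambda$ once, and its other constituents strictly dominate $\lambda$.
Hence $\phi$ factors through the module of the left cell of $w_\lambda$, which is $S^\lambda$.

The Kazhdan--Lusztig basis of this left cell is almost orthonormal, and an invariant form on $S^\lambda$ is unique up to a scalar.
Comparing norms at $w_\lambda$ shows that $\phi(\uH_w)$ has squared norm $1+O(x^{-1})$ for each $w$ in the left cell.
Its coordinates are bar invariant elements of $\ZZ[x^{\pm1}]$, so they are integers whose squares sum to $1$.
Thus $\phi(\uH_w)$ is a basis element up to sign. The image of $\phi$ is a submodule spanned by basis elements, so it is all of $Y$.

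A left cell of $S_n$ is connected by bidirected edges of weight $1$ \cite[\S\S6.4--6.5]{BB}, so our cell is a molecule.
Bidirected edges in $\Grow$ and $\Gcol$ also have weight $1$ \cite[Prop.~3.9 and Lem.~3.10]{MZ2}.
In these graphs the signs must therefore all be equal.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{supp-thm}}\label{app-sect}

Here $\theta>0$ is again arbitrary. We fix an invariant form on each $V^\lambda$, and fix isometric embeddings for all of the branching rules.
Sorting the elements $w_a$ into the cases $a=n+1$, $a=-(n+1)$, and $|a|\leq n$ gives the Mackey decomposition
\begin{equation}\label{mackey-eq}
\Res\Ind Y=(1\otimes Y)\oplus(X_{n+1}\otimes Y)\oplus\Ind\Res Y
\end{equation}
for an $\cH_n$-module $Y$. The last summand is embedded by $h\otimes v\mapsto hH_n\otimes v$, and is zero if $n=0$.
This decomposition is orthogonal, is natural in $Y$, and partitions the standard basis.

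Take $Y=V^\lambda$. Every constituent of \eqref{mackey-eq} other than $V^\lambda$ has multiplicity one.
The copies of $V^\lambda$ on the left are indexed by the addable boxes $\alpha$ of $\lambda$.
Those on the right are indexed by $\rho=-\infty$ and $\rho=+\infty$, for the first two summands, and by the removable boxes $\rho$.
Write $v_\alpha$ and $v_\rho$ for the images of $v\in V^\lambda$ in these copies.
Then $v_\alpha=\sum_\rho c_{\alpha\rho}v_\rho$ for an orthogonal matrix $(c_{\alpha\rho})$ that does not depend on $v$.

Write $d(\alpha)$ for the degree of a box, and set $d(\pm\infty)=\pm\infty$.
For real $r$, let $h(r)$ be the number of addable boxes of degree less than $r$ minus the number of removable boxes of degree less than $r$.
We ignore the values of $h$ at its jumps.
Then $h(r)$ is the number of runners that are vacant at the position nearest $r$.
So $h$ takes values in $\{0,1,2\}$ and depends only on the family of $\lambda$.
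Say that $e$ \defn{reaches} $d$ if $e=d$, or $d<e$ and $h=2$ on $(d,e)$, or $e<d$ and $h=0$ on $(e,d)$.

\begin{lemma}\label{local-lem}
The following properties hold.
\begin{enumerate}
\item[(a)] We have $\lim c_{\alpha\rho}\neq0$ if and only if $d(\rho)$ reaches $d(\alpha)$.
\item[(b)] If $d\neq e$, then the submatrix of $(\lim c_{\alpha\rho})$ with $d(\alpha)=d$ and $d(\rho)=e$ has rank at most one.
\item[(c)] Let $\theta\to0$ if $\epsilon=1$, and $\theta\to\infty$ if $\epsilon=0$.
Then $|\lim c_{\alpha\rho}|$ tends to $1$ if $\alpha=\beta_\lambda(\rho)$ and to $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_\alpha=c_{\alpha,-\infty}$, so that $1\otimes v=\sum_\alpha c_\alpha v_\alpha$. Applying $X_{n+1}$ gives $c_{\alpha,+\infty}=u_\alpha c_\alpha$.
Let $v$ be a seminormal vector with $n$ in the box $\rho$.
The $V^\lambda$-isotypic part of $H_n\otimes v$ is a nonzero multiple of $v_\rho$.
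Pairing $H_n\otimes v=H_n(1\otimes v)$ with $v_\alpha$ and using \eqref{diag-eq} gives
\begin{equation}\label{c-eq}
c_{\alpha\rho}=k_\rho\,c_\alpha\,\frac{u_\alpha}{u_\alpha-u_\rho}
\end{equation}
for a nonzero scalar $k_\rho$. When $d(\alpha)\neq d(\rho)$, the leading term of the fraction is $1$ or $-u_\alpha/u_\rho$. This implies (b).

As in Kerov's calculation of transition probabilities \cite{Kerov}, consider $g(\zeta)=\sum_\alpha c_\alpha^2/(1-\zeta/u_\alpha)$.
Orthonormality of the columns says that $g(0)=1$, that $g(u_\rho)=0$ for each removable box $\rho$, and that $g(\zeta)=O(\zeta^{-2})$ at infinity.
There are two more addable than removable boxes, so
\[
g(\zeta)=\frac{\prod_\rho(1-\zeta/u_\rho)}{\prod_\alpha(1-\zeta/u_\alpha)}
\qquad\text{and}\qquad
c_\alpha^2=\frac{\prod_\rho(1-u_\alpha/u_\rho)}{\prod_{\alpha'\neq\alpha}(1-u_\alpha/u_{\alpha'})}.
\]
If two of these boxes have equal degree, then they lie in different components and their values of $u$ have opposite signs.
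So no leading terms cancel, and $\deg c_\alpha^2=-\int_{-\infty}^{d(\alpha)}h$.

Now fix $\rho$ and let $e=d(\rho)$. By \eqref{c-eq}, we have $\deg c_{\alpha\rho}^2=\psi(d(\alpha))$ for a continuous function $\psi$
with slope $2-h$ to the left of $e$ and slope $-h$ to the right of $e$. The same holds when $e=\pm\infty$.
The maximum of $\psi$ is attained exactly at the points that $e$ reaches.
One of these points is the degree of an addable box. This is clear if $e=\pm\infty$.
If $h=2$ just left of $e$, or $h=0$ just right of $e$, take the other end of the interval on which $h$ has this value.
Otherwise $h$ does not decrease at $e$, so there is an addable box of degree $e$.
Since each column of $(c_{\alpha\rho})$ is a unit vector, (a) follows.

For (c), note that each ratio $c_{\alpha\rho}^2/c_{\alpha'\rho}^2$ is a product of monomials and binomials in $x$ and $\theta$ and their inverses.
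Whether its iterated limit vanishes is decided by its degree after the substitution $\theta=x^{-\eta}$ if $\epsilon=1$, or $\theta=x^{\eta}$ if $\epsilon=0$, for small $\eta>0$.
This substitution makes the degrees of the addable and removable boxes distinct, and orders them as in the definition of $\beta_\lambda$.
The preceding calculation still applies, and now the only addable box reached from $\rho$ is $\beta_\lambda(\rho)$.
\end{proof}

We prove the theorem by induction in a more general form.
A \defn{word} $\omega$ consists of a module $\cE_k$ and a sequence of functors $\Ind$ and $\Res$ that ends in rank zero.
Applying the functors gives a vector space $V_\omega$ with an orthonormal standard basis.
It has a second orthonormal basis $\{v_\gamma\}$ indexed by \defn{paths}.
A path is a sequence of bipartitions that starts at an even bipartition of $k$, adds a box for each $\Ind$, and removes a box for each $\Res$.
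Its \defn{profile} is the corresponding sequence of families.

Apply Lemma~\ref{diag-lem}(b) to the module at each stage of $\omega$.
This assigns to each standard basis element $M$ a profile, independent of $\theta$,
such that $\lim\langle M,v_\gamma\rangle=0$ for all paths $\gamma$ with any other profile.

Every word other than the empty word on $\cE_0$ admits one of two reductions.
If $\omega$ has no $\Ind$, then Lemma~\ref{fpf-lem} identifies $V_\omega$ with the space of a word on $\cE_{k-2}$.
This matches the standard bases, and it matches the path bases up to sign, since the restricted module is multiplicity-free.
A path beginning $\mu^+,\mu,\dots$ corresponds to the one obtained by replacing $\mu^+$ with the even bipartition of size $k-2$ inside $\mu$.
Otherwise some $\Ind$ is followed by $\Res$, and \eqref{mackey-eq} gives $V_\omega=V_{\omega''}\oplus V_{\omega''}\oplus V_{\omega'}$.
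Here $\omega'$ exchanges the two functors and $\omega''$ deletes them. Any sequence of reductions terminates.

\begin{lemma}\label{profile-lem}
For $z\in\cF_N$, the profile of $M_z$ in $\Res^N\cE_N$ is that of $P(z)$, viewed as a path.
\end{lemma}

\begin{proof}
Let $(a,N)$ be an arc of $z$, so that $M_z=H_{w_a}\otimes M_{z'}$ as in Lemma~\ref{fpf-lem}.
Move the $\Ind$ past one $\Res$ at a time. The vector stays in the last summand of \eqref{mackey-eq} until the induced module has rank $|a|$.
It then lies in the first summand if $a>0$ and in the second if $a<0$, where it becomes $M_{z'}$.

Take the limit in $x$ and then the limit in $\theta$. By Lemma~\ref{local-lem}(c), each change of path basis becomes a signed permutation.
It keeps the two boxes when they are distinct, and otherwise applies $\beta_\lambda$.
Reading the reductions backwards therefore performs the insertion of the arc $(a,N)$.
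By induction, $|\lim\langle M_z,v_{P(z)}\rangle|$ tends to $1$. So it is nonzero for some $\theta$, and profiles do not depend on $\theta$.
\end{proof}

\begin{proposition}\label{full-prop}
If a standard basis element $M\in V_\omega$ and a path $\gamma$ have the same profile, then $\lim\langle M,v_\gamma\rangle\neq0$.
\end{proposition}

\begin{proof}
We use induction along the reductions. Choose a path $\delta$ with $\lim\langle M,v_\delta\rangle\neq0$. It has the same profile as $\gamma$.

Consider the first kind of reduction, and write $\gamma'$ and $\delta'$ for the new paths.
The box removed from $\mu$ has degree two less than the box $\mu^+/\mu$, so the profile of $\gamma$ determines that of $\gamma'$.
Hence $\gamma'$ has the same profile as $\delta'$, which is the new profile of $M$, and induction applies.

For the second kind, suppose $\gamma$ passes through $\lambda$, $\lambda+\alpha$, and $\mu=\lambda+\alpha-\alpha'$ at the two functors.
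The profile determines $d=d(\alpha)$, $d'=d(\alpha')$, and the function $h$ of $\lambda$. There are two cases.

\emph{Case 1: either $d\neq d'$, or $d=d'$ and $h$ does not jump at $d$.}
If $\mu\neq\lambda$, then $v_\gamma=\pm v_{\gamma'}$, where $\gamma'$ passes through $\lambda-\alpha'$ instead of $\lambda+\alpha$.
If $\mu=\lambda$, then $\lambda$ has a unique removable box $\rho$ of degree $d$, and $h=1$ on both sides of $d$.
By Lemma~\ref{local-lem}(a), we then have $\lim v_\gamma=\pm\lim v_{\gamma'}$, where $\gamma'$ passes through $\lambda-\rho$.
Either way, the box removed from $\lambda$ has degree $d'$, so the profile of $\gamma$ determines that of $\gamma'$.
Applying this to $\delta$ shows that $M$ lies in $V_{\omega'}$ and has this profile. Induction applies again.

\emph{Case 2: $d=d'$ and $h$ jumps at $d$.}
Now $\lambda$ has no removable box of degree $d$, so $\mu=\lambda$ and $v_\gamma=\sum_\rho c_{\alpha\rho}v_{\gamma_\rho}$.
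Here $\gamma_\rho$ is the path for $\omega'$ or $\omega''$ indexed by $\rho$.
The same expansion holds for $\delta$, and one of its terms has a nonzero limiting inner product with $M$.
So the summand containing $M$, and the profile of $M$ in that summand, single out a value $e\neq d$ of $d(\rho)$ that reaches $d$.

Let $R$ be the set of indices $\rho$ for $\lambda$ with $d(\rho)=e$. This set is nonempty.
Indeed, if $e$ is finite then $h$ is $2$ just left of $e$ or $0$ just right of $e$, so no member of the family has an addable box of degree $e$.
The number of removable boxes of degree $e$ is then the drop in $h$, which is the same for $\gamma$ and $\delta$.

By induction, $m_\rho:=\lim\langle M,v_{\gamma_\rho}\rangle$ is nonzero for $\rho\in R$, and it is zero for all other $\rho$.
Since $(\lim c_{\alpha\rho})$ is orthogonal, some addable box $\alpha^*$ of $\lambda$ has $\sum_{\rho\in R}(\lim c_{\alpha^*\rho})m_\rho\neq0$.
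This sum is $\lim\langle M,v_{\gamma^*}\rangle$, where $\gamma^*$ passes through $\lambda+\alpha^*$ instead of $\lambda+\alpha$.
The profile of $M$ forces $d(\alpha^*)=d$. By Lemma~\ref{local-lem}(a) and (b), the rows of $\alpha$ and $\alpha^*$, restricted to $R$,
are nonzero multiples of each other. Hence $\lim\langle M,v_\gamma\rangle=\sum_{\rho\in R}(\lim c_{\alpha\rho})m_\rho\neq0$.
\end{proof}

The paths for $\Res^N\cE_N$ are the standard tableaux of even shape, and two of them have the same profile exactly when they have the same degree sequence.
Theorem~\ref{supp-thm} therefore follows from Lemma~\ref{profile-lem} and Proposition~\ref{full-prop}.

\end{document}
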